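\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ker}{Ker}
\def\hcA{\hat{\mathcal{A}}}
\def\hcF{\hat{\mathcal{F}}}
\def\d{\partial}

\begin{document}

\title[Scalar bi-Hamiltonian cohomology, a direct proof]{A direct computation of the bi-Hamiltonian cohomology of a scalar Poisson pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlet, Posthuma and Shadrin on scalar Poisson pencils of hydrodynamic type: the only non-zero groups $BH^p_d(\hcF,d_1,d_2)$ are a copy of $\R$ in bidegree $(0,0)$ and a copy of $C^\infty(\R)$ in each of the bidegrees $(1,1)$, $(2,1)$, $(2,3)$, $(3,3)$. The proof uses no spectral sequences. It rests on one explicit formula for an approximate $D_2D_1$-primitive of a density annihilated by both differentials.
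\end{abstract}
\maketitle

\section{Introduction}

The dispersive deformations of a Poisson pencil of hydrodynamic type are governed by its bi-Hamiltonian cohomology, introduced by Dubrovin and Zhang~\cite{dz01}. For a semisimple pencil the second cohomology gives the central invariants~\cite{lz05,dlz06}, and the third contains the obstructions to extending an infinitesimal deformation.

For the dispersionless KdV pencil, Liu and Zhang~\cite{lz13} showed that the obstructions vanish. Carlet, Posthuma and Shadrin then determined all the cohomology groups, first for that pencil~\cite{cpsKdV} and afterwards for an arbitrary scalar pencil~\cite{cpsScalar}. Their proof compares the bi-Hamiltonian cohomology with the cohomology of an auxiliary complex of polynomials in the pencil parameter $\lambda$, by a lemma from~\cite{b08,lz13}. The latter cohomology is found by a spectral sequence, whose second page requires the homological perturbation lemma. The methods developed for any number of dependent variables in~\cite{cpsGeneral,cks18} also apply to the scalar case. They use the same auxiliary complex and several nested spectral sequences.

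In this paper we prove the theorem of~\cite{cpsScalar} without the auxiliary complex, spectral sequences or the perturbation lemma. A density annihilated by the two differentials $D_1$ and $D_2$ is also annihilated by $D_2-uD_1$. This operator is not a differential, but its anticommutator with one partial derivative is, to leading order, an Euler operator. Together with the Poincar\'e lemma, this gives at once an approximate $D_2D_1$-primitive of the density, see formula~\eqref{eq:key}.

The separate ingredients come from earlier work. The Poincar\'e lemma in flat coordinates is standard, see~\cite{g02,dz01,lz11}. The passage between functionals and densities is due to Liu and Zhang~\cite{lz13}, who also treated the KdV pencil in low super degrees without using $\lambda$. The derivative with respect to $\theta^1$, the weights of the Euler operator and the substitution $\lambda=u$ occur on the first page of the spectral sequences of~\cite{cpsKdV,cpsScalar}. Counting the even jet variables in a monomial is the first step of~\cite{cpsGeneral,cks18}. Our contribution is to combine these ingredients in formula~\eqref{eq:key}, directly on the common kernel of $D_1$ and $D_2$, so that no intermediate cohomology has to be computed.

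\subsection{Basic notions}

Fix a nowhere vanishing function $g\in C^\infty(\R)$. We study the general scalar pencil of hydrodynamic type, written in its canonical coordinate:
\[
\{u(x),u(y)\}_\lambda=(u-\lambda)g\,\delta'(x-y)+\tfrac12\big((u-\lambda)g\big)'u_x\,\delta(x-y).
\]
We use the $\theta$-formalism. Let
\[
\hcA=C^\infty(\R)[[u^1,u^2,\dots;\theta^0,\theta^1,\dots]],
\]
where $u=u^0$ is the coordinate on $\R$, the $u^s$ are even, the $\theta^s$ are odd, and $\theta=\theta^0$. A monomial has bidegree $(p,d)$ if it has $p$ odd factors and the sum of its upper indices is $d$. Such monomials span $\hcA^p_d$. We only deal with homogeneous elements, and these are polynomials. Since the odd factors of a non-zero monomial are distinct,
\begin{equation}\label{eq:range}
\hcA^p_d=0\qquad\text{for } d<p(p-1)/2.
\end{equation}

All derivations act from the left, and on functions of $u$ by the chain rule. The total derivative is $\d=\sum_{s\geq0}(u^{s+1}\d_{u^s}+\theta^{s+1}\d_{\theta^s})$. Its kernel is $\R$: if $a$ involves no upper index larger than $n$, then the coefficients of $u^{n+1}$ and $\theta^{n+1}$ in $\d a$ are $\d_{u^n}a$ and $\d_{\theta^n}a$. We write $\int$ for the projection of $\hcA$ onto $\hcF=\hcA/\d\hcA$.

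For a function $f(u)$, let $D(f)$ be the odd derivation that commutes with $\d$ and satisfies
\[
D(f)\,u=f\theta^1+\tfrac12f'u^1\theta,\qquad D(f)\,\theta=\tfrac12f'\theta\theta^1 .
\]
The operators $D_1=D(g)$ and $D_2=D(ug)$ have bidegree $(1,1)$. The fact that the two brackets are Poisson and compatible is expressed by
\[
D_1^2=D_2^2=D_1D_2+D_2D_1=0,
\]
see~\cite{lz13}. With $d_1$ and $d_2$ the induced operators on $\hcF$, the groups to be computed are
\[
BH^p_d=BH^p_d(\hcF,d_1,d_2)=\frac{\Ker d_1\cap\Ker d_2\cap\hcF^p_d}{d_1d_2\hcF^{p-2}_{d-2}} .
\]
Elements of the numerator will be called \emph{cocycles}. The answer is given in Theorem~\ref{thm:main}.

\subsection{Organization of the paper}

In Section~\ref{sec:main} we show that for $d>p$ every element of $\hcA^p_d$ annihilated by $D_1$ and $D_2$ lies in the image of $D_2D_1$. In Section~\ref{sec:BH} we deduce the theorem. Section~\ref{sec:remarks} contains two complements that are not needed for the proof.

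\section{Main computation}\label{sec:main}

\subsection{Flat coordinates}

Changing the sign of $g$ only changes the signs of $D_1$ and $D_2$, so we assume $g>0$. Put
\[
\gamma=\sqrt g,\qquad v=\int_0^u\frac{dt}{\gamma(t)},\qquad \psi=\gamma\theta,\qquad v^s=\d^sv,\qquad \psi^s=\d^s\psi .
\]
This change of variables is triangular, invertible and preserves the bidegree. From now on monomials and partial derivatives refer to the new variables, and we write $f_v=\gamma f'$ for the $v$-derivative of a function.

We have $\gamma\psi^1=g\theta^1+\frac12g'u^1\theta=D_1u$, hence $D_1v=\psi^1$. Moreover $D_1\psi=\gamma'g\,\theta^1\theta+\frac12\gamma g'\,\theta\theta^1=0$. Therefore
\[
D_1=\sum_{s\geq0}\psi^{s+1}\d_{v^s}.
\]
Next consider the odd derivation
\[
Q=D_2-uD_1 .
\]
The definitions give $Qu=\frac12gu^1\theta$ and $Q\theta=\frac12g\theta\theta^1$, that is, $Qv=\frac12u^1\psi$ and $Q\psi=\frac12\gamma\psi\psi^1$. Since $D_2=Q+uD_1$ commutes with $\d$, we get for all $s\geq0$
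\begin{equation}\label{eq:Q}
Qv^s=\d^s\big(u\psi^1+\tfrac12u^1\psi\big)-u\psi^{s+1},\qquad
Q\psi^s=\tfrac12\d^s\big(\gamma\psi\psi^1\big).
\end{equation}

Let $I\subset\hcA$ be the ideal generated by $v^1,v^2,\dots$, and let $I^k$ be its $k$-th power, with $I^0=\hcA$. Note that $I^{d+1}\cap\hcA^p_d=0$ and that
\begin{equation}\label{eq:uv}
u^s=\d^{s-1}(\gamma v^1)\equiv\gamma v^s \pmod{I^2},\qquad s\geq1 .
\end{equation}

\subsection{The Poincar\'e lemma}

Let $\sigma=\sum_{s\geq1}v^s\d_{\psi^{s+1}}$. Evaluating on the generators, we find
\[
N:=D_1\sigma+\sigma D_1=\sum_{s\geq1}\big(v^s\d_{v^s}+\psi^{s+1}\d_{\psi^{s+1}}\big).
\]
Thus every monomial is an eigenvector of $N$. Define $h$ to be $\sigma/n$ on the eigenspace with eigenvalue $n>0$, and zero on $\Ker N$.

\begin{lemma}\label{lem:poincare}
Let $c\in\hcA^p_d$.
\begin{enumerate}
\item[(i)] If $d\geq1$ and $D_1c=0$, then $c\in D_1\hcA^{p-1}_{d-1}$.
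\item[(ii)] If $d>p$ and $D_1c\in I^k$, then $D_1hc\equiv c\pmod{I^{k+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $N$ commutes with $D_1$, so $c=c_0+D_1hc+hD_1c$, where $c_0$ is the component of $c$ in $\Ker N=C^\infty(\R)[\psi,\psi^1]$. If $d\geq1$, then $c_0$ has the form $f_v\psi^1=D_1f$ or $f_v\psi^1\psi=D_1(f\psi)$, which gives (i). If $d>p$, then $c_0=0$, and (ii) follows from $h(I^k)\subset I^{k+1}$.
\end{proof}

\subsection{The Euler operator}

Consider the odd derivation $K=2\gamma^{-1}\d_{\psi^1}$, of bidegree $(-1,-1)$.

\begin{lemma}\label{lem:euler}
The operators $Q$ and $D_1K+KD_1$ preserve each $I^k$. For $a\in I^k\cap\hcA^p_d$ we have
\[
(QK+KQ)\,a\equiv(d-p+2k)\,a\pmod{I^{k+1}} .
\]
\end{lemma}

\begin{proof}
All three operators are derivations. For $s\geq1$ we have $Qv^s\in I$ by~\eqref{eq:Q}, and $(D_1K+KD_1)v^s=K\psi^{s+1}=0$. This proves the first claim.

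Put $L=QK+KQ$. Then $Lv=K(\frac12u^1\psi)=0$, so $L$ annihilates functions. For $s\geq1$ the coefficient of $\psi^1$ in $Qv^s$ is $u^s+\frac s2u^s$. By~\eqref{eq:uv},
\[
Lv^s=KQv^s\equiv(s+2)\,v^s\pmod{I^2},\qquad s\geq1.
\]
Each $K\psi^s$ is a function, and $Q$ maps functions into $I$. Hence, modulo $I$,
\[
L\psi^s\equiv KQ\psi^s\equiv\d_{\psi^1}\sum_{j=0}^s\binom sj\psi^j\psi^{s+1-j}=(s-1)\,\psi^s,\qquad s\geq0,
\]
the contributions coming from $j=1$ and $j=s$. For a monomial of bidegree $(p,d)$ with exactly $k$ factors $v^s$, $s\geq1$, these weights add up to $d+2k-p$. Since $L$ preserves $I^{k+1}$, the congruence follows.
\end{proof}

\subsection{The common kernel of $D_1$ and $D_2$}

\begin{proposition}\label{prop:main}
Let $d>p$. If $a\in\hcA^p_d$ and $D_1a=D_2a=0$, then $a\in D_2D_1\hcA^{p-2}_{d-2}$.
\end{proposition}

\begin{proof}
Suppose that $a\in I^k$. By Lemma~\ref{lem:euler}, $D_1Ka=(D_1K+KD_1)a$ lies in $I^k$. So Lemma~\ref{lem:poincare}(ii), applied to $Ka\in\hcA^{p-1}_{d-1}$, gives $D_1hKa\equiv Ka$ modulo $I^{k+1}$. Apply $Q$ to this congruence. As $QD_1=D_2D_1$ and $Qa=0$, Lemma~\ref{lem:euler} yields
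\begin{equation}\label{eq:key}
D_2D_1(hKa)\equiv QKa\equiv(d-p+2k)\,a\pmod{I^{k+1}} .
\end{equation}
The number $d-p+2k$ is positive. The element
\[
a-\frac{1}{d-p+2k}\,D_2D_1(hKa)
\]
lies in $I^{k+1}\cap\hcA^p_d$ and is again annihilated by $D_1$ and $D_2$. After performing this step for $k=0,1,\dots,d$ we are left with an element of $I^{d+1}\cap\hcA^p_d=0$.
\end{proof}

\section{The bi-Hamiltonian cohomology}\label{sec:BH}

We now pass from densities to functionals. The next lemma is the part of the exact sequence argument of~\cite{lz13} that we need.

\begin{lemma}\label{lem:descent}
Let $d>p$ and let $\alpha\in\hcF^p_d$ be a cocycle. There exist $a\in\hcA^p_d$ and $b\in\hcA^{p+1}_d$ such that
\begin{equation}\label{eq:ab}
\alpha=\textstyle\int a,\qquad D_1a=0,\qquad D_2a=\d b .
\end{equation}
For any such pair $D_1b=D_2b=0$. If moreover $b\in D_2D_1\hcA^{p-1}_{d-2}$, then the class of $\alpha$ in $BH^p_d$ is zero.
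\end{lemma}

\begin{proof}
Write $\alpha=\int a_0$ and $D_1a_0=\d b_0$, with $b_0\in\hcA^{p+1}_d$. Then $\d D_1b_0=0$, so $D_1b_0=0$, and $b_0=D_1c$ by Lemma~\ref{lem:poincare}(i). Take $a=a_0-\d c$. The element $b$ exists because $d_2\alpha=0$.

From~\eqref{eq:ab} we get $\d D_ib=D_iD_2a=0$, hence $D_ib=0$, for $i=1,2$. Finally, if $b=D_2D_1e$, then $a-\d D_1e$ is a density of $\alpha$ annihilated by $D_1$ and $D_2$, and Proposition~\ref{prop:main} applies to it.
\end{proof}

\begin{lemma}\label{lem:low}
The map $f\mapsto\int fv^1\psi$ is an isomorphism $C^\infty(\R)\to\hcF^1_1$. Both $d_1$ and $d_2$ vanish on $\hcF^1_1$, and $D_2D_1\hcA^1_1=0$.
\end{lemma}

\begin{proof}
The first claim follows from $\d(f\psi)=f\psi^1+f_vv^1\psi$. The same identity gives
\begin{equation}\label{eq:00}
\textstyle d_1\int f=-\int f_{vv}\,v^1\psi,\qquad d_2\int f=-\int\big(uf_{vv}+\frac12\gamma f_v\big)v^1\psi .
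\end{equation}
In particular $\hcF^1_1=d_1\hcF^0_0$. Hence $d_1\hcF^1_1=0$ and $d_2\hcF^1_1=d_1d_2\hcF^0_0\subset d_1\hcF^1_1=0$. It follows that $D_2D_1\hcA^1_1\subset\d\hcA^3_2$, which is zero by~\eqref{eq:range}.
\end{proof}

\begin{theorem}[Carlet--Posthuma--Shadrin~\cite{cpsScalar}]\label{thm:main}
For every nowhere vanishing $g\in C^\infty(\R)$,
\[
BH^p_d(\hcF,d_1,d_2)\cong
\begin{cases}
\R & \text{if }(p,d)=(0,0),\\
C^\infty(\R) & \text{if }(p,d)=(1,1),\ (2,1),\ (2,3),\ (3,3),\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
In the first three cases below, $\alpha\in\hcF^p_d$ is a cocycle and $a$, $b$ are as in~\eqref{eq:ab}. Note that $\hcF^0_1=0$, since $f_vv^1=\d f$.

\emph{The case $d\geq p+2$.} Proposition~\ref{prop:main} applies to $b$, so $BH^p_d=0$ by Lemma~\ref{lem:descent}.

\emph{The case $d=p+1$, $p\neq2$.} For $p=0$ the space $\hcF^0_1$ is zero. For $p=1$, Lemma~\ref{lem:poincare}(i) applied to $a$ gives $\alpha\in d_1\hcF^0_1=0$. For $p\geq3$ we have $b=0$ by~\eqref{eq:range}, so $BH^p_d=0$ by Lemma~\ref{lem:descent}.

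\emph{The case $(p,d)=(2,3)$.} We claim that $\alpha\mapsto b$ is an isomorphism
\[
BH^2_3\longrightarrow\hcA^3_3=C^\infty(\R)\,\psi\psi^1\psi^2 .
\]
The conditions~\eqref{eq:ab} are linear and $\hcF^0_1=0$, so the map is well defined provided that $\alpha=0$ implies $b=0$. If $a=\d c$, then $D_1c=0$, so $c\in D_1\hcA^1_1$ by Lemma~\ref{lem:poincare}(i), and indeed $b=D_2c=0$ by Lemma~\ref{lem:low}. The map is injective by Lemma~\ref{lem:descent}. To see that it is surjective, take any $b\in\hcA^3_3$. The element $\d b\in\hcA^3_4$ is annihilated by $D_1$ and $D_2$, because $\hcA^4_5=0$. By Proposition~\ref{prop:main}, $\d b=D_2D_1e$ for some $e\in\hcA^1_2$. Then $\int D_1e$ is a cocycle that is mapped to $b$.

\emph{The case $d\leq p$.} By~\eqref{eq:range} only six bidegrees remain.
\begin{itemize}
\item $(0,0)$. By~\eqref{eq:00}, $\int f$ is a cocycle exactly when $f$ is constant.
\item $(1,1)$. By Lemma~\ref{lem:low}, $BH^1_1=\hcF^1_1\cong C^\infty(\R)$.
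\item $(2,1)$ and $(3,3)$. Here $\hcA^p_{d-1}=\hcA^{p+1}_{d+1}=0$, so $\hcF^p_d=\hcA^p_d\cong C^\infty(\R)$ consists of cocycles. The denominator of $BH^p_d$ vanishes, since $\hcF^0_{-1}=0$ and $d_2\hcF^1_1=0$.
\item $(1,0)$. As $\hcF^2_1=\hcA^2_1$, the density $f\psi$ of a cocycle is annihilated by $D_1$ and $D_2$. Then $0=Q(f\psi)=\frac12\gamma f\psi\psi^1$, so $f=0$.
\item $(2,2)$. Integrating by parts, we write any element of $\hcF^2_2$ as $\int fv^1\psi\psi^1$. Its image under $d_1$ is $f\psi\psi^1\psi^2\in\hcA^3_3=\hcF^3_3$, so the only cocycle is zero.\qedhere
\end{itemize}
\end{proof}

\section{Some remarks}\label{sec:remarks}

\subsubsection*{The central invariant}
The isomorphism in bidegree $(2,3)$ can be made explicit by computing modulo $I$, which is stable under $\d$ and $Q$. Let $a\equiv f_1\psi\psi^3+f_2\psi^1\psi^2$. By~\eqref{eq:ab} and~\eqref{eq:Q},
\[
\d b=Qa\equiv\tfrac12\gamma(f_2-f_1)\,\psi\psi^1\psi^3,\qquad\text{hence}\qquad b=\tfrac12\gamma(f_2-f_1)\,\psi\psi^1\psi^2 .
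\]
The difference $f_1-f_2$ does not change when a total derivative is added to $a$. Suppose that $\alpha=\frac12\int\sum_sB_s\theta\theta^s$ is the bivector of an infinitesimal deformation $\sum_sB_s\delta^{(s)}(x-y)$ of the second bracket. Then $f_1-f_2=B_3/(2g)$, and so
\[
b=-\tfrac34\,g^3\,c(u)\,\theta\theta^1\theta^2,
\]
where $c(u)=B_3/(3g^2)$ is the central invariant of~\cite{lz05,dlz06}.

\subsubsection*{Pencils on an interval}
The proof remains valid if the line with coordinate $u$ is replaced by any open interval on which $g$ does not vanish, with $v$ any primitive of $1/\gamma$. This covers, for instance, the dispersionless Volterra pencil, for which $g=2u^2$ and $u>0$.

\begin{thebibliography}{99}

\bibitem{b08}
A.~Barakat, \emph{On the moduli space of deformations of bihamiltonian hierarchies of hydrodynamic type}, Adv. Math. \textbf{219} (2008), 604--632.

\bibitem{cks18}
G.~Carlet, R.~Kramer, S.~Shadrin, \emph{Central invariants revisited}, J. \'Ec. polytech. Math. \textbf{5} (2018), 149--175.

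\bibitem{cpsKdV}
G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{Bihamiltonian cohomology of KdV brackets}, Comm. Math. Phys. \textbf{341} (2016), 805--819.

\bibitem{cpsScalar}
G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{The bi-Hamiltonian cohomology of a scalar Poisson pencil}, Bull. Lond. Math. Soc. \textbf{48} (2016), 617--627.

\bibitem{cpsGeneral}
G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. \textbf{108} (2018), 63--89.

\bibitem{dlz06}
B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. \textbf{59} (2006), 559--615.

\bibitem{dz01}
B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

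\bibitem{g02}
E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. \textbf{111} (2002), 535--560.

\bibitem{lz05}
S.-Q.~Liu, Y.~Zhang, \emph{Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. \textbf{54} (2005), 427--453.

\bibitem{lz11}
S.-Q.~Liu, Y.~Zhang, \emph{Jacobi structures of evolutionary partial differential equations}, Adv. Math. \textbf{227} (2011), 73--130.

\bibitem{lz13}
S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. \textbf{324} (2013), 897--935.

\end{thebibliography}

\end{document}
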